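# Publishing Data for Ordinary Least Squares under Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordinary Least Squares (OLS) is often run by researchers who did not collect the data, on hypotheses that the collector did not foresee. We determine how many records this requires under differential privacy. A curator holds records of $d$ jointly Gaussian variables with arbitrary unknown covariance and publishes one summary. Analysts then test the signs of coefficients in regressions on at most $k$ of the variables. First, we show that detecting all effects of size $\alpha$ takes
$$\tilde\Theta\Big(\frac k{\alpha^2}+\frac1\epsilon\min\Big\{\frac{k\sqrt d}{\alpha^2},\ \frac{d\sqrt k}{\alpha}\Big\}\Big)$$
records. The first branch is attained by a new mechanism that publishes samples from a maximum-entropy Gaussian fit. It needs no bound on the data or on the condition number, and it can work with far fewer records than variables. Second, we show that a *single* test of a constant effect already needs $k^{1-o(1)}\sqrt d/\epsilon$ records if the curator does not know which test it will be. In particular, for $k=d$ the Johnson–Lindenstrauss projection analyzed by Sheffet (2017) is nearly optimal among all ways of publishing the data.

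## 1 Introduction

Much of the value of a survey lies in its reuse. One group collects many variables, and others later choose a response, a feature and a set of controls, and ask whether the coefficient of the feature is positive or negative. When the records are sensitive, one would like to publish a single differentially private summary that supports such tests.

Sheffet (2017) initiated the study of this problem. He showed that a Gaussian Johnson–Lindenstrauss Transform (JLT) of the data, whose privacy goes back to Blocki et al. (2012), yields valid $t$-values. For well-conditioned Gaussian data in $d$ dimensions, publishing $r$ projected rows takes about $d\sqrt r/\epsilon$ records. Brown, Hopkins and Smith (2023) later removed the dependence on the condition number. So a constant effect in a regression on $k$ variables can be detected from about $d\sqrt k/\epsilon$ records. If the hypothesis is known to the curator, $O(k/\epsilon)$ records suffice, by a noisy majority vote over disjoint subsamples.

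This leaves two questions, both rooted in Sheffet's work. Is the sample complexity of the projection optimal? And what can be done when the data has many variables but each regression uses few? We answer both.

**The Algorithm.** The JLT samples from the Gaussian that matches *all* second moments of the data. We match only those of $k$-sparse linear combinations, only approximately, and otherwise maximize entropy. The fit then barely moves when a record changes, and sampling from it is private.

Fix an accuracy $\alpha\le1/4$ and a tail parameter $K\ge1$ ($K=2$ suits Gaussian data). Let $\gamma=\alpha/25$, let $\tau\in(0,\frac12)$ solve $16K\tau\ln(2/\tau)=\gamma$, and set
$$T=K\ln(2/\tau),\qquad \eta=2T/n,\qquad h=\ln\Big(8d\cdot10^k\binom dk\Big).$$
Thus $T=O(K\ln(K/\alpha))$ and $h=\Theta(k\ln(ed/k))$. For a matrix $A$ with rows $a_1,\dots,a_n$, let $v_A(u)$ be $\frac1n\sum_i\langle u,a_i\rangle^2$ with the $\lceil4\tau n\rceil$ largest terms dropped. Call $A$ *regular* if there is a matrix $\Sigma^*\succeq0$ such that, for every $k$-sparse $u\ne0$:

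- **(R1)** $v_A(u)>0$ and $|u^\top\Sigma^*u-v_A(u)|\le\gamma v_A(u)$;
- **(R2)** $e^{-\eta}\le v_{A'}(u)/v_A(u)\le e^\eta$ for every $A'$ that differs from $A$ in one row.

Let $\mu_A$ be the following distribution. Pick a uniform $k$-subset $S\subseteq[d]$, and then a unit vector $u$ supported on $S$ with density proportional to $v_A(u)^{-k/2}$.

> **Algorithm 1: Sampling from a maximum-entropy fit**
>
> **Input:** $A\in\mathbb R^{n\times d}$; parameters $k,\alpha,K,\epsilon,\delta$; the number $r$ of output rows.
>
> 1. Let $D(A)$ be the least number of rows that must be changed to make $A$ irregular. Sample $Z\sim\mathrm{Lap}(2/\epsilon)$.
> 2. If $A$ is irregular or $D(A)+Z\le1+\frac2\epsilon\ln\frac1\delta$, return $\perp$.
> 3. Let $\Theta_A$ minimize, over $\Theta\succ0$,
> $$-\ln\det\Theta+e^{-2h}\,\mathbb E_{u\sim\mu_A}\cosh\Big(\frac h\gamma\Big(\frac{u^\top\Theta u}{v_A(u)}-1\Big)\Big).$$
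> 4. Return $r$ independent samples from $\mathcal N(0,\Theta_A)$.

**Our Contribution and Organization.** Let $n_{\rm all}$ be the number of Gaussian records needed for a private release that gets the signs of all effects of size at least $\alpha$ right simultaneously. Let $n_{\rm one}$ be the number needed when each such sign, taken separately, must be right with probability $2/3$. Section 2 gives the formal definitions.

**Theorem 1.1.** *Let $d\ge4$, $3\le k\le d$, $\alpha\le1/100$, $\epsilon\le1$ and $0<\delta\le(\epsilon/d)^4$. Denote $\Delta=\min\{\sqrt{kd}/\alpha,\ d\}$. Then*
$$n_{\rm all}=\tilde\Theta\Big(\frac k{\alpha^2}+\frac{\Delta\sqrt k}{\alpha\epsilon}\Big),$$
$$\Omega\Big(\frac1{\alpha^2}+\frac{k^{1-o(1)}\sqrt d+\Delta/\alpha}{\epsilon}\Big)\ \le\ n_{\rm one}\ \le\ \tilde O\Big(\frac1{\alpha^2}+\frac{\Delta\sqrt k+\Delta/\alpha}{\epsilon}\Big).$$

The bounds on $n_{\rm one}$ match, up to logarithms and the factor $k^{o(1)}$, when $\alpha$ is constant, when $\alpha\le1/\sqrt k$, and when $k=\Omega(d)$.

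For constant effects, one unforeseen test therefore costs essentially as much as all tests together, namely $k\sqrt d/\epsilon$. When $k=d$, the JLT is optimal in this sense for every effect size. When $k\ll\alpha^2d$, Algorithm 1 improves on it by a factor of about $\alpha\sqrt{d/k}$.

Section 3 analyzes Algorithm 1, for all subgaussian data, and derives confidence intervals. Section 4 gives the lower bounds that depend on $\alpha$. Section 5 gives the lower bound for a single strong effect, which is the most involved part of the work. Proofs appear in the appendices.

**Discussion.** Private inference for a hypothesis known in advance has been studied by Alabi and Vadhan (2022), Asi, Duchi and Talwar (2025), and Brown et al. (2026). Those algorithms spend privacy on each new hypothesis.

Private multiplicative weights (Hardt and Rothblum, 2010) does give a one-time release. Applied to discretized data, it yields the rate $k\sqrt d/(\alpha^2\epsilon)$ for all tests, but needs prior bounds on the spectrum of the covariance and pays polylogarithmically in them. Algorithm 1 needs no such bounds, and for a single test it improves that rate by a factor of about $\min\{\sqrt k,1/\alpha\}$. Kumar et al. (2026) obtain a $\sqrt d$ dependence when the covariance is itself sparse, which we do not assume.

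Our algorithm borrows Propose-Test-Release (Dwork and Lei, 2009), the use of one-dimensional trimmed statistics within it (Liu, Kong and Oh, 2022), and Gaussian sampling from the solution of a stabilized convex program (Alabi et al., 2023). Maximum-entropy covariance fitting is due to Dempster (1972). Boedihardjo, Strohmer and Vershynin (2021) obtained privacy from sampling alone for Boolean data. What is new in Section 3 is the scale-free stability bound for this fit.

Lower bounds of order $d^{3/2}$ are known for estimating the whole covariance in spectral norm (Kamath, Mouzakis and Singhal, 2022; Narayanan, 2023). Our bound on $n_{\rm all}$ follows the pattern of Bun, Ullman and Vadhan (2014) and Lyu and Talwar (2024), who combine reconstruction with fingerprinting. These arguments need many answers to be correct at once. To our knowledge, no $d^{3/2-o(1)}$ bound was known for a release that must only get each sign right with probability $2/3$.

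## 2 Preliminaries and OLS Background

**Notation.** $C$ and $c$ denote large and small absolute constants, which may change from line to line. Tildes hide factors polylogarithmic in $d,1/\alpha,1/\epsilon,1/\delta$. The principal submatrix of $M$ on $S$ is $M_S$, and $M\in(1\pm\alpha)N$ means $(1-\alpha)N\preceq M\preceq(1+\alpha)N$. Mutual information $I(\cdot\,;\cdot)$ is in nats. Auxiliary symbols are local to each proof.

**Differential Privacy.** Two matrices are *neighbors* if they differ in one row. Distributions $P,P'$ are *$(\epsilon,\delta)$-close* if $P(E)\le e^\epsilon P'(E)+\delta$ for every event $E$, and vice versa. An algorithm is $(\epsilon,\delta)$-differentially private if its outputs on any two neighbors are $(\epsilon,\delta)$-close. Throughout, $\epsilon\le1$ and $\delta,\nu<1/2$.

**The Gaussian distribution.** For $\Theta,\Theta'\succ0$ denote $J(\Theta,\Theta')=\mathrm{tr}[(\Theta^{-1}-\Theta'^{-1})(\Theta'-\Theta)]$. The following standard fact is proved in Appendix A.

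**Fact 2.1.** *If $\sqrt{J(\Theta,\Theta')}\le c\epsilon/(\sqrt{r\ln(1/\delta)}+\ln(1/\delta))$, then $\mathcal N(0,\Theta)^{\otimes r}$ and $\mathcal N(0,\Theta')^{\otimes r}$ are $(\epsilon,\delta)$-close.*

A random row $a$ with $\mathbb E\,aa^\top=\Sigma\succ0$ is *$K$-subgaussian* if $\Pr[\langle u,a\rangle^2>t\,u^\top\Sigma u]\le2e^{-t/K}$ for all $t\ge0$ and all $k$-sparse $u$.

**Log-Sobolev inequalities.** A distribution has *log-Sobolev constant* $\lambda$ if $\mathbb E[g\ln(g/\mathbb Eg)]\le\lambda\,\mathbb E[\|\nabla g\|^2/g]$ for all smooth $g>0$. This property is preserved by products, and it gives every 1-Lipschitz function tails $2e^{-ct^2/\lambda}$ about its mean. The uniform distribution on $[-b,b]$ has constant $Cb^2$. Haar measure on $SO(m)$, $m\ge3$, with the Frobenius metric has constant $C/m$ (Meckes, 2019, Chapter 5).

**Background on OLS.** A *question* specifies a response $y$, a feature $x$ and a set of controls, at most $k$ variables in total. Given $\Sigma\succ0$, let $\beta$ be the coefficient of $x$ in the population regression of $y$ on $x$ and the controls, and let $\sigma_y^2$ be the residual variance. Let $\omega^2$ be the residual variance of $x$ given the controls.

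The natural unit for $\beta$ is $\rho=\sigma_y/\omega$, and the *effect size* is $\psi=\beta/\rho$. With $p$ regressors, the non-private $t$-value is about $\psi\sqrt{n-p}$. More precisely, the following is classical.

**Fact 2.2.** *Run OLS with $p$ regressors on $r>p$ independent centered Gaussian rows, and obtain the estimate $\tilde\beta$ and standard error $\mathrm{se}$. Then*
$$\frac{\tilde\beta-\beta}{\mathrm{se}}\sim T_{r-p},\qquad\frac{\tilde\beta-\beta}{\rho}\sim\frac{T_{r-p+1}}{\sqrt{r-p+1}},\qquad\frac{(r-p)\,\mathrm{se}^2}{\rho^2}\sim\frac{\chi^2_{r-p}}{\chi^2_{r-p+1}},$$
*where $T_j$ is Student's distribution and the two $\chi^2$ variables are independent. So if $r-p\ge C\ln(1/\nu)$, then with probability at least $1-\nu$ we have $|\tilde\beta-\beta|\le C\rho\sqrt{\ln(1/\nu)/(r-p)}$ and $\rho/2\le\sqrt{r-p}\;\mathrm{se}\le2\rho$.*

We also use a perturbation bound, proved in Appendix A.

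**Fact 2.3.** *If $\Theta_S\in(1\pm\alpha)\Sigma_S$ with $\alpha\le1/4$, then every question within $S$ satisfies $\rho(\Theta)\le2\rho(\Sigma)$ and $|\beta(\Theta)-\beta(\Sigma)|\le2\alpha\min\{\rho(\Sigma),\rho(\Theta)\}$.*

**Definition 2.4.** Consider $(\epsilon,\delta)$-differentially private algorithms that receive $n$ independent rows from $\mathcal N(0,\Sigma)$ and output a table $F$ containing a sign for each question.

- $n_{\rm all}$ is the least $n$ for which some such algorithm has the following guarantee. For every $\Sigma\succ0$, with probability at least $2/3$, $F$ equals $\mathrm{sign}(\beta)$ on all questions with $|\psi|\ge\alpha$.
- $n_{\rm one}$ is the least $n$ for the weaker guarantee that, for every $\Sigma\succ0$ and every question with $|\psi|\ge\alpha$, $F$ is correct on that question with probability at least $2/3$.

Any release, together with any procedure for analyzing it, defines such a table. Our lower bounds therefore apply to one-sided tests and to confidence intervals.

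## 3 OLS over Maximum-Entropy Data

**Theorem 3.1.** *Let $2\le k\le d$ and $\alpha\le1/4$. Algorithm 1 is $(\epsilon,\delta)$-differentially private provided*
$$n\ge\frac{CT\sqrt{dh}}{\alpha\epsilon}\Big(\sqrt{r\ln(1/\delta)}+\ln(1/\delta)\Big).\tag{1}$$
*Suppose also that the rows are i.i.d. and $K$-subgaussian with second moment $\Sigma$, and that*
$$n\ge\frac{CT^2(h+\ln(1/\nu))}{\alpha^2}+\frac{CT\ln(1/(\delta\nu))}{\alpha\epsilon}.\tag{2}$$
*Then with probability at least $1-\nu$ the algorithm does not return $\perp$, and $(\Theta_A)_S\in(1\pm\alpha)\Sigma_S$ for all $|S|\le k$.*

In short, $r$ synthetic rows cost $\tilde O(k/\alpha^2+\sqrt{kdr}/(\alpha\epsilon))$ records. The condition number plays no role because the optimality condition of the fit bounds the total penalty by $O(d/h)$, whatever the geometry of the data. The proof is in Appendix B.

Given $\Theta_A$, the published rows are exactly Gaussian. The analyst can therefore run ordinary OLS and widen the critical value.

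**Corollary 3.2.** *In the setting of Theorem 3.1, fix a question with $p$ regressors, where $r-p\ge C\ln(1/\nu)$. Let $(-c_\nu,c_\nu)$ have mass $1-\nu$ under $T_{r-p}$. With probability at least $1-3\nu$, the interval*
$$\tilde\beta\pm\big(c_\nu+4\alpha\sqrt{r-p}\big)\,\mathrm{se}$$
*computed from the published rows contains $\beta(\Sigma)$ and has length $O\big(\rho(\Sigma)(\sqrt{\ln(1/\nu)/(r-p)}+\alpha)\big)$.*

*Proof.* Condition on the event of Theorem 3.1. By Fact 2.2, except with probability $2\nu$, we have $|\tilde\beta-\beta(\Theta_A)|\le c_\nu\,\mathrm{se}$, and $\sqrt{r-p}\;\mathrm{se}$ is within a factor of 2 of $\rho(\Theta_A)$. Now apply Fact 2.3. ∎

### 3.1 Choosing $r$ and Bounding $n$

When $k>\alpha^2d$ the JLT is cheaper, and we use it in the following form.

**Theorem 3.3** (Brown, Hopkins and Smith, 2023, Sections 1.1 and 5). *For every $r$ there are a threshold $n_0=\tilde O(d\sqrt r/\epsilon)$ and an $(\epsilon,\delta)$-differentially private algorithm with the following property. Given $n\ge n_0$ independent rows from any nondegenerate Gaussian, with probability at least $0.99$ it outputs $r$ independent samples from $\mathcal N(0,\hat\Sigma)$. Here $\hat\Sigma$ is the second-moment matrix of the $\lfloor n/2\rfloor$ vectors $(a_i-a_{i+\lfloor n/2\rfloor})/\sqrt2$.*

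*Proof of the upper bounds in Theorem 1.1.* The analyst reports the sign of $\tilde\beta$. For one test take $r=k+C/\alpha^2$. For all tests take $r=Ch/\alpha^2$, which allows a union bound in Fact 2.2 over the $e^{O(h)}$ questions.

Run Algorithm 1 with accuracy $\alpha/4$. By Fact 2.3 its bias is at most $\alpha\rho/2$, and by Fact 2.2 its sampling error is less than $\alpha\rho/2$. So the sign is correct whenever $|\psi|\ge\alpha$. Alternatively, use Theorem 3.3 with $n\ge2r$ and apply Fact 2.2 twice, from $\Sigma$ to $\hat\Sigma$ and from $\hat\Sigma$ to the output.

The better option uses $\tilde O(r+\Delta\sqrt r/\epsilon)$ records, since $k/\alpha^2\le\sqrt{kdr}/\alpha$. Substituting the two values of $r$ gives both bounds. ∎

## 4 Lower Bounds for Small Effects

Our lower bounds compare the information that a private output can carry with the information that a useful table must carry. The next lemma gives the first half. It combines the score attack of Cai, Wang and Zhang (2023), in the Fisher-information form of Cai, Chakraborty and Vuursteen (2024), with the log-Sobolev argument of Aras et al. (2019).

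**Lemma 4.1.** *Suppose the rows are i.i.d., and each is a fixed function of a pair $(X,Y)$ with*
$$Y_j=\langle\vartheta_j,X^{(j)}\rangle+\sigma e_j.$$
*Here the law of $X$ does not depend on $\vartheta$, each $X^{(j)}$ is a standard Gaussian vector determined by $X$, and the $e_j$ are i.i.d. $\mathcal N(0,1)$ and independent of $X$. Suppose $\vartheta=(\vartheta_j)_j$ has at most $d^2$ entries and is drawn from a prior with log-Sobolev constant $\lambda$. If $F$ is a finite-valued $(\epsilon,\delta)$-differentially private output and $\delta\le(\epsilon/d)^4$, then*
$$I(\vartheta;F)\le36\,\lambda n^2\epsilon^2/\sigma^2.$$

For the second half we use omitted-variable bias. By choosing the controls, an analyst can make the tested coefficient equal any signed sum of a block of hidden parameters.

**Theorem 4.2.** *Under the assumptions of Theorem 1.1,*
$$n_{\rm one}\ge c\Big(\frac1{\alpha^2}+\frac\Delta{\alpha\epsilon}\Big)\qquad\text{and}\qquad n_{\rm all}\ge c\Big(\frac k{\alpha^2}+\frac{\Delta\sqrt k}{\alpha\epsilon}\Big).$$

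Both proofs are in Appendix C.

## 5 A Lower Bound for a Single Strong Effect

For constant $\alpha$, Theorem 4.2 gives only $n_{\rm one}=\Omega(\sqrt{kd}/\epsilon)$. One might expect this to be the truth, since a single variance $u^\top\Sigma u$ can be estimated from $O(1)$ synthetic rows. A single regression coefficient turns out to be much harder.

**Theorem 5.1.** *Let $C\le k\le d$, $\alpha\le1$ and $\delta\le(\epsilon/d)^4$. Then*
$$n_{\rm one}\ge\frac{k\sqrt d}\epsilon\,\exp\big(-C\sqrt{\ln k\,\ln\ln k}\big).$$

Together with Theorem 4.2, which also covers bounded $k$, this proves the lower bounds in Theorem 1.1.

The idea is that the choice of controls can wire hidden matrices into a circuit. Let $W=(W_1,\dots,W_L)$ be independent Haar matrices in $SO(m)$. A *query* $Q=(s,P_1,\dots,P_{L-1},s')$ consists of $s,s'\in\{\pm1\}^m$ and signed permutation matrices $P_t$. Its value is
$$f_W(Q)=\tfrac1m\,s'^\top W_LP_{L-1}W_{L-1}\cdots P_1W_1s .$$

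**Theorem 5.2.** *Let $m\ge C$, $3\le L\le\sqrt{\ln m}$ and $f_0=(64\ln m)^{-(L+1)}$. Let $F$ be a random table of signs such that $\Pr[F(Q)=\mathrm{sign}\,f_W(Q)\mid W]\ge2/3$ whenever $|f_W(Q)|\ge f_0$. Then $I(W;F)\ge c\,m^{2-2/L}$.*

So answering one unknown query takes almost as much information as describing the matrices. The function $f_W$ resembles $k$-fold Forrelation (Aaronson and Ambainis, 2015), and the outline of the proof follows Fourier arguments for one-way communication (Gavinsky et al., 2007; Verbin and Yu, 2011). Its key step bounds each Fourier level by characters of the orthogonal group, evaluated at two independent draws from the posterior of $W$. Both theorems are proved in Appendix D.

## 6 Conclusions and Future Directions

For constant effects, publishing $d$ variables for regressions of size $k$ takes about $k\sqrt d/\epsilon$ records, whether one test or every test must succeed. Three questions remain open.

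- Our results concern sample complexity. The objective of Algorithm 1 has $\binom dk$ terms, and we do not give a polynomial-time implementation.
- We do not know whether the factor $k^{o(1)}$ in Theorem 5.1 can be removed.
- Our bounds on $n_{\rm one}$ differ by up to a further factor of $1/\alpha$ when $1\ll1/\alpha\ll\sqrt k$ and $k\ll d$.

## A Omitted Preliminary Details

*Proof of Fact 2.1.* Let $\lambda_i$ be the eigenvalues of $\Theta'^{-1}\Theta$, so that $J=\sum_i(\lambda_i-1)^2/\lambda_i$. Since $J\le1/2$, we have $\lambda_i\le2$ and $\sum_i(\lambda_i-1)^2\le2J$. Under $\Theta$, the log-likelihood ratio of the $r$ samples is
$$\tfrac12\sum_{j\le r}\sum_i\big[(\lambda_i-1)g_{ij}^2-\ln\lambda_i\big]$$
with independent standard Gaussians $g_{ij}$. Its mean is at most $rJ/2$, because $-\ln\lambda\le1/\lambda-1$. By Bernstein's inequality, with probability at least $1-\delta$ it is at most $rJ/2+C\sqrt J(\sqrt{r\ln(1/\delta)}+\ln(1/\delta))\le\epsilon$. The other direction is symmetric. ∎

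*Proof of Fact 2.3.* Let $M$ and $M'$ be the $2\times2$ residual covariances of $(x,y)$ given the controls, under $\Sigma$ and $\Theta$. Schur complements are monotone and homogeneous. Hence $M'\in(1\pm\alpha)M$, and $\omega^2$ and $\sigma_y^2$ each change by a factor in $[1-\alpha,1+\alpha]$. So $\rho$ changes by a factor of at most $\sqrt{5/3}$.

The vectors $e=(1,0)$ and $z=(-\beta(\Sigma),1)$ are $M$-orthogonal, with $M$-norms $\omega$ and $\sigma_y$. Therefore
$$|\beta(\Theta)-\beta(\Sigma)|=\frac{|e^\top(M'-M)z|}{M'_{11}}\le\frac{\alpha\,\omega\,\sigma_y}{(1-\alpha)\omega^2}\le\tfrac43\alpha\rho(\Sigma)\le2\alpha\rho(\Theta).\qquad∎$$

## B Proof of Theorem 3.1

### B.1 Properties of the Fit

Let $A$ be regular, and let $\Sigma^*\succeq0$ be *any* matrix satisfying (R1). Write $v=v_A$ and $b=h/\gamma$. Note that $\gamma\le1/100$ and $k+1\le h\le5d$.

The objective in Step 3 is strictly convex. It tends to infinity near singular matrices. It also does so as $\mathrm{tr}\,\Theta\to\infty$, since by Jensen's inequality the penalty grows exponentially in the trace. So there is a unique minimizer $\Theta=\Theta_A$. Denoting $x_u=b(u^\top\Theta u/v(u)-1)$, it satisfies
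$$\Theta^{-1}=e^{-2h}\,b\;\mathbb E_{\mu_A}\Big[\sinh(x_u)\,\frac{uu^\top}{v(u)}\Big].\tag{3}$$

**Claim B.1.** *The penalty $\Phi=e^{-2h}\,\mathbb E_{\mu_A}\cosh x_u$ is at most $2d/h+2\le\min\{4d,\,12d/h\}$.*

*Proof.* Let $x_u^*=b(u^\top\Sigma^*u/v(u)-1)$, so that $|x_u^*|\le h$. Multiply (3) by $\Theta-\Sigma^*$ and take the trace. Since $\Sigma^*\succeq0$,
$$d\ge e^{-2h}\,\mathbb E\big[\sinh(x_u)(x_u-x_u^*)\big].$$
For $|x|\ge2h$ we have $\sinh(x)(x-x^*)\ge\frac h2\cosh x$. For $|x|<2h$ we have $\sinh(x)(x-x^*)\ge-\frac h2e^{2h}$ and $\cosh x\le e^{2h}$. In both cases
$$\sinh(x)(x-x^*)\ge\tfrac h2\cosh x-he^{2h}.$$
Hence $d\ge h\Phi/2-h$. ∎

**Claim B.2.** *$\Theta_S\in(1\pm9\gamma)\Sigma^*_S$ for every $|S|=k$.*

*Proof.* By (R1), $\Sigma_S^*\succ0$. Let $E=(\Sigma_S^*)^{-1/2}\Theta_S(\Sigma_S^*)^{-1/2}-I$ and $\lambda=\|E\|$. Let $e$ be a unit eigenvector with eigenvalue $\pm\lambda$.

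A unit vector $z$ within distance $1/2$ of $e$ has $\langle z,e\rangle^2\ge3/4$, and so $|z^\top Ez|\ge\lambda/2$. This cap has measure at least $5^{-k}$, because the sphere has a $1/2$-net of size at most $5^k$.

If $u$ has density proportional to $(u^\top\Sigma^*u)^{-k/2}$ on the unit sphere of $\mathbb R^S$, then the direction of $(\Sigma_S^*)^{1/2}u$ is uniform. By (R1), the density of $\mu_A$ given $S$ is at least $(\frac{1-\gamma}{1+\gamma})^{k/2}\ge2^{-k}$ times this density. So with $\mu_A$-probability at least $10^{-k}/\binom dk$ we have $|u^\top\Theta u/u^\top\Sigma^*u-1|\ge\lambda/2$, and therefore
$$|x_u|\ge b(1-\gamma)\lambda/2-h.$$
As $\Phi\le4d$, it follows that
$$e^{b(1-\gamma)\lambda/2}\le8d\cdot10^k\binom dk\,e^{3h}=e^{4h}.$$
Thus $\lambda\le8\gamma/(1-\gamma)\le9\gamma$. ∎

**Claim B.3.** *If $A$ and $A'$ are regular neighbors and $3b\eta\le1$, then $J(\Theta_A,\Theta_{A'})\le108\,\eta^2dh/\gamma^2$.*

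*Proof.* Primes denote the quantities associated with $A'$. Let $q=u^\top\Theta u$, and let $w$ be the density of $\mu_A$ with respect to the uniform law of $(S,u)$. By (R2), $|\ln(w'/w)|\le k\eta$.

Subtract the two instances of (3), multiply by $\Theta'-\Theta$ and take the trace. Using $\sinh x=\frac12\sum_{s=\pm1}se^{sx}$, we get
$$J=\frac{e^{-2h}}2\sum_{s=\pm1}\int sb\,(q'-q)\Big[\frac wve^{sx}-\frac{w'}{v'}e^{sx'}\Big].$$
Denote
$$y=\frac{sb(q'-q)}{v'},\qquad z=\ln\frac{w'v}{wv'}+sbq\Big(\frac1{v'}-\frac1v\Big).$$
The integrand then equals $we^{sx}\,(v'/v)\,y(1-e^{y+z})$.

Claim B.2 gives $q/v\le1.2$, so
$$|z|\le(k+1)\eta+1.2\,b\,(e^\eta-1)\le3b\eta\le1.$$
The expression $y(1-e^{y+z})$ is positive only when $y$ lies between $0$ and $-z$. There it is at most $|y|\,|y+z|\,e^{|z|}\le ez^2/4$. Since $v'/v\le1.01$, the integrand is at most $9b^2\eta^2we^{sx}$.

Hence $J\le9b^2\eta^2\Phi$, and Claim B.1 completes the proof. ∎

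### B.2 Privacy

Let $A$ and $A'$ be neighbors. If one of them is irregular, then $D(A),D(A')\le1$. Both runs then return $\perp$ with probability at least $1-\delta/2$, so they are $(0,\delta)$-close.

Suppose both are regular. The outcome of Step 2 is $(\epsilon/2,0)$-close on the two inputs, because $|D(A)-D(A')|\le1$. Condition (1) and $h\le5d$ give $3b\eta\le1$. By Claim B.3, condition (1) and Fact 2.1, the samples in Step 4 are $(\epsilon/2,\delta)$-close. Composing the two steps proves privacy.

### B.3 Accuracy

Normalize each $k$-sparse $u$ so that $u^\top\Sigma u=1$. Let $G_u(t)=\Pr[\langle u,a\rangle^2>t]$, so that $\int_0^\infty G_u=1$. Let $G_{u,A}(t)$ be the corresponding fraction of the rows of $A$.

For each support $S$, these events form a class of VC dimension $O(k)$. Recall that $1/\tau=16T/\gamma$. By uniform convergence, a union bound over $S$ and (2), with probability at least $1-\nu/2$ we have $|G_{u,A}(t)-G_u(t)|\le\tau$ for all $u$ and $t$. Assume this holds.

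Let $A'$ differ from $A$ in at most $\tau n$ rows, so that $|G_{u,A'}-G_u|\le2\tau$. With $\tau'=\lceil4\tau n\rceil/n\in[4\tau,5\tau]$, we have
$$v_{A'}(u)=\int_0^\infty\big(G_{u,A'}(t)-\tau'\big)_+\,dt.$$
The integrand lies between $G_u-7\tau$ and $G_u$. It vanishes for $t\ge T$, because $G_u(T)\le\tau$. Also $\int_T^\infty G_u\le K\tau\le T\tau$. Therefore
$$1\ge v_{A'}(u)\ge1-8\tau T=1-\gamma/2.$$
So $A'$ satisfies (R1) with $\Sigma^*=\Sigma$.

If two such matrices are neighbors, their values $v(u)$ differ by at most $T/n$, and hence by a factor of at most $e^\eta$. Thus every matrix within distance $\tau n-1$ of $A$ is regular, and $D(A)>\tau n-1$. By (2), Step 2 returns $\perp$ with probability at most $\nu/2$. Claim B.2 with $\Sigma^*=\Sigma$ finishes the proof. ∎

## C Proofs for Section 4

### C.1 Proof of Lemma 4.1

Fix $\vartheta$ and write $p_y(\vartheta)=\Pr_\vartheta[F=y]$. Each $p_y$ is smooth, and is either positive everywhere or identically zero. Discard the outputs of the second kind.

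The score of record $i$ is $S_i=(e_jX^{(j)}/\sigma)_j$. It has mean zero and covariance $I/\sigma^2$, and $(\mathbb E\|S_i\|^4)^{1/4}\le\sqrt3\,d/\sigma$. Let $U(y)=\nabla\ln p_y=\mathbb E[\sum_iS_i\mid F=y]$, and denote
$$\mathcal I=\mathbb E\|U(F)\|^2=\sum_i\mathbb E\langle U(F),S_i\rangle.$$

Let $P$ be the law of $(F,S_i)$. Let $P'$ be its law when the algorithm is run with record $i$ replaced by an independent copy. Then $P'$ is the product of the marginals of $P$, and the two laws are $(\epsilon,\delta)$-close. So, as measures,
$$|P-P'|\le(e^\epsilon-1)P'+R+R',$$
where $R=(P-e^\epsilon P')_+\le P$ and $R'=(P'-e^\epsilon P)_+\le P'$ each have mass at most $\delta$.

Under $P'$, the variable $\langle U(F),S_i\rangle$ has mean zero and second moment $\mathcal I/\sigma^2$. On $R$ and $R'$ we apply Hölder's inequality with exponents $2,4,4$. This gives
$$\mathbb E_P\langle U(F),S_i\rangle\le\frac{\sqrt{\mathcal I}}\sigma\big(2\epsilon+2\sqrt3\,d\,\delta^{1/4}\big)\le\frac{6\epsilon\sqrt{\mathcal I}}\sigma.$$
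Summing over $i$, we get $\mathcal I\le36n^2\epsilon^2/\sigma^2$ for every $\vartheta$. Finally, by the log-Sobolev inequality,
$$I(\vartheta;F)=\sum_y\mathbb E_\vartheta\Big[p_y\ln\frac{p_y}{\mathbb E_\vartheta p_y}\Big]\le\lambda\sum_y\mathbb E_\vartheta\frac{\|\nabla p_y\|^2}{p_y}=\lambda\,\mathbb E_\vartheta\,\mathcal I.\qquad∎$$

### C.2 Proof of Theorem 4.2

**The instance.** Set
$$m=\min\{k-2,\lfloor d/4\rfloor\},\qquad b=\frac{60\alpha}{\sqrt m},\qquad B=\min\Big\{\Big\lfloor\frac d{4m}\Big\rfloor,\Big\lfloor\frac1{3600\alpha^2}\Big\rfloor\Big\}\ge1.$$
Then $m=\Theta(k)$ and $Bmd=\Theta(\Delta^2)$.

Let $t$, $X_i^\pm$ for $i\le Bm$, and $e_j$ for $j\le\lfloor d/4\rfloor$ be independent standard Gaussians. The observed variables are
$$t,\qquad Z_i^\pm=X_i^\pm\mp\frac t{\sqrt m},\qquad Y_j=\sum_i\vartheta_{ji}\frac{X_i^++X_i^-}{\sqrt2}+e_j,$$
padded to dimension $d$ with independent Gaussians. Their covariance is positive definite. The $\vartheta_{ji}$ are independent and uniform on $[-b,b]$, so $\|\vartheta_j\|^2\le1$.

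Split $[Bm]$ into $B$ blocks of size $m$. Fix $j$ and a block, and let $z\in\mathbb R^m$ be the corresponding *piece* of $\vartheta_j$. For $s\in\{\pm1\}^m$, regress $Y_j$ on $t$ with controls $Z_i^{s_i}$, for $i$ in the block.

Since $X_i^{s_i}=Z_i^{s_i}+s_it/\sqrt m$, the coefficient of $t$ is $\langle z,s\rangle/\sqrt{2m}$. Moreover $\omega^2=1/2$ and $\sigma_y^2\le2$. So $|\psi|\ge|\langle z,s\rangle|/(3\sqrt m)$, which is at least $\alpha$ whenever $|\langle z,s\rangle|\ge bm/20$. Let $F(s)$ be the table's answer to this question.

**One test requires $I(z;F)\ge1/32$.** Take $s=\mathrm{sign}(z)$. By the formula for the volume of a simplex,
$$\Pr\big[\|z\|_1<bm/20\big]\le(m/20)^m/m!\le0.05.$$
Hence $\mathbb E[F(s)-F(-s)]\ge0.95\cdot\frac23-0.1\ge\frac12$.

If $F$ were independent of $z$, this expectation would be zero. So the joint law of $(z,F)$ is at total variation distance at least $1/8$ from the product of its marginals. Pinsker's inequality gives the bound.

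**All tests require $I(z;F)\ge cm$.** Call $z$ *consistent* with $F$ if $F(s)=\mathrm{sign}\langle z,s\rangle$ whenever $|\langle z,s\rangle|\ge bm/20$.

Draw $z,z'$ independently from the prior and let $s=\mathrm{sign}(z-z')$. Then $\langle z,s\rangle$ and $-\langle z',s\rangle$ are each a sum of $m$ independent terms in $[-b,b]$ with mean $b/3$. By Hoeffding's inequality, both exceed $bm/20$ except with probability $2e^{-m/32}$. When they do, $z$ and $z'$ are not consistent with the same table.

So any fixed table is consistent with prior mass at most $\sqrt2e^{-m/64}$. Under the joint law, consistency has probability at least $2/3$. Data processing gives
$$I(z;F)\ge\tfrac23\big(\tfrac m{64}-\ln\sqrt2\big)-\ln2.$$
Together with $I(z;F)\ge1/32$, this yields $I(z;F)\ge cm$.

**Conclusion.** Let $M=1$ for one test and $M=m$ for all tests. There are $\Theta(Bd)$ independent pieces, so Lemma 4.1 gives
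$$cBdM\le\sum_{\text{pieces}}I(z;F)\le I(\vartheta;F)\le Cb^2n^2\epsilon^2.$$
Thus $n\ge c\Delta\sqrt M/(\alpha\epsilon)$.

Next, $I(z;F)$ is at most the expected KL divergence from the law of the data to its law with $z$ set to zero. This equals $n\,\mathbb E\|z\|^2/2\le1800n\alpha^2$. Thus also $n\ge cM/\alpha^2$. ∎

## D Proofs for Section 5

### D.1 Proof of Theorem 5.2

Here $o(1)$ refers to $m\to\infty$, uniformly in $L$. We construct a distribution on queries, depending on $W$, under which $f_W(Q)\ge f_0$. We then show that a table carrying little information cannot tell this distribution from the uniform one.

Let $\theta=1/(16\ln m)$ and $[x]=x\cdot\mathbf 1\{x^2\le8\ln m\}$, so that $\theta|[x][x']|\le1/2$. Under the *reference law*, $Q$ is uniform and $g_1,\dots,g_L\sim\mathcal N(0,I_m)$, all independent of each other and of $(W,F)$. Denote
$$V_1=W_1,\quad V_t=W_tP_{t-1}\ \ (t\ge2),\qquad x_0=s,\quad x_t=V_tg_t,\quad g_{L+1}=s',$$
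$$\Lambda^*=\prod_{t=0}^L\prod_{i=1}^m\big(1+\theta[x_{t,i}][g_{t+1,i}]\big),\qquad\Lambda=\prod_{t=0}^L\prod_{i=1}^m\big(1+\theta\,x_{t,i}\,g_{t+1,i}\big).$$

Fix $W$ and the $P_t$. Since $[\cdot]$ is odd, $\Lambda^*$ is the density of a Markov chain on $(s,g_1,\dots,g_L,s')$, which we call the *planted law*. Given $x_t$, the coordinates of $g_{t+1}$ are independent, with densities $1+\theta[x_{t,i}][\cdot]$ relative to the reference law.

By induction, each $g_t$ and each $x_t$ keeps its reference marginal. Indeed, averaging the transition density over an $x_t$ with independent symmetric coordinates gives 1, and each $V_t$ preserves the Gaussian law. In particular, for fixed $t$ the pairs $(x_{t,i},g_{t+1,i})$ are i.i.d. over $i$.

**Claim D.1.** *For all $W$ and $P_1,\dots,P_{L-1}$:*

1. *under the planted law, $f_W(Q)\ge f_0$ with probability $1-o(1)$;*
2. *under the reference law, $\mathbb E|\Lambda-\Lambda^*|=o(1)$.*

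*Proof.* (1) Let $w_t=V_t\cdots V_1s/\sqrt m$, a unit vector. Set $N_0=1$ and $N_{t+1}=\langle g_{t+1},w_t\rangle/\sqrt m$. Then $N_t=\langle x_t,w_t\rangle/\sqrt m$ for $t\le L$, and $N_{L+1}=f_W(Q)$.

Given the past, $g_{t+1}$ has mean $\theta\kappa_t[x_t]$, where $\kappa_t\in[\frac12,1]$ is the reference mean of $g_{t+1,1}[g_{t+1,1}]$. Its coordinates are independent with variance at most 1. So
$$N_{t+1}=\theta\kappa_t\langle[x_t],w_t\rangle/\sqrt m+\xi_t,\qquad\mathbb E\,\xi_t^2\le1/m.$$
Except with probability $(L+1)(2m^{-3}+m^{-1/2})$, we have $[x_t]=x_t$ and $|\xi_t|\le m^{-1/4}$ for all $t$. In that case
$$N_{L+1}\ge(\theta/2)^{L+1}-2m^{-1/4}\ge(\theta/4)^{L+1}=f_0,$$
where we used $f_0=m^{-o(1)}$.

(2) Write $\Lambda/\Lambda^*=\prod_{t,i}(1+r_{t,i})$. Here $r_{t,i}=\theta x_{t,i}g_{t+1,i}$ if one of the two factors is truncated, and $r_{t,i}=0$ otherwise. The truncation event has reference probability at most $4m^{-4}$, and on it the planted density of the pair is 1.

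Let $\mathbb E^*$ denote the planted expectation. By Cauchy–Schwarz and Gaussian moment bounds,
$$\mathbb E^*(1+|r_{t,i}|)^{L+1}\le1+2m^{-2}(CL)^{L+1}=1+m^{-2+o(1)}.$$
Hölder's inequality over $t$ and independence over $i$ now give
$$\mathbb E|\Lambda-\Lambda^*|\le\mathbb E^*\prod_{t,i}(1+|r_{t,i}|)-1\le\big(1+m^{-2+o(1)}\big)^m-1=o(1).\qquad∎$$

Let $\bar\Lambda(W,Q)$ be the reference expectation of $\Lambda$ over $g_1,\dots,g_L$, and set $\gamma=m^{-1/L}$. The trace is $\sqrt m$-Lipschitz and has Haar mean zero. So there is an absolute $c_0>0$ such that a Haar matrix $U$ satisfies
$$\Pr\big[|\mathrm{tr}\,U|>\gamma m\big]\le2e^{-4H},\qquad\text{where }H=c_0\gamma^2m^2.\tag{4}$$

**Claim D.2.** *Let $\mu$ be a measure on $SO(m)^L$ of mass at most 1, whose density with respect to the prior is at most $e^H$. Then, uniformly in $\mu$,*
$$\mathbb E_Q\Big(\int(\bar\Lambda(W,Q)-1)\,d\mu(W)\Big)^2=o(1).$$

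*Proof.* **Expansion.** For $I,J\subseteq[m]$ write $g^I=\prod_{i\in I}g_i$ and $\Gamma(V)_{I,J}=\mathbb E[(Vg)^Ig^J]$, where $g\sim\mathcal N(0,I_m)$.

The monomials $g^I$ with $|I|=\ell$ are orthonormal elements of the space $\mathcal H_\ell$ spanned by the Hermite polynomials of degree $\ell$. This space is invariant under orthogonal maps, so $\Gamma(V)_{I,J}=0$ unless $|I|=|J|$. A signed permutation $P$ maps monomials to signed monomials, so $\Gamma(VP)=\Gamma(V)\Gamma(P)$. Expanding $\Lambda$ and integrating out each $g_t$ gives
$$\bar\Lambda-1=\sum_{\ell=1}^m\theta^{\ell(L+1)}\sum_{|I_t|=|J_t|=\ell}\ \prod_{t=1}^L\Gamma(W_t)_{I_t,J_t}\cdot\Big(s^{J_1}s'^{I_L}\prod_{t=1}^{L-1}\Gamma(P_t)_{J_{t+1},I_t}\Big).$$

For a uniform signed permutation $P$, distinct entries of $\Gamma(P)$ are orthogonal, and those at level $\ell$ have second moment $1/\binom m\ell$. Hence the functions of $Q$ in parentheses are orthogonal, with squared norm $\binom m\ell^{1-L}$. The quantity we must bound therefore equals
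$$\sum_{\ell=1}^m\theta^{2\ell(L+1)}\binom m\ell^{1-L}\sum_{|I_t|=|J_t|=\ell}\Big(\int\prod_t\Gamma(W_t)_{I_t,J_t}\,d\mu\Big)^2.\tag{5}$$

**Passing to characters.** Complete the monomials to an orthonormal basis of $\mathcal H_\ell$, and extend the inner sum of (5) to all matrix coefficients. This only adds squares. The extended sum equals
$$\iint\prod_t\chi_\ell(W_t^\top W_t')\,d\mu(W)\,d\mu(W'),$$
where $\chi_\ell$ is the character of $\mathcal H_\ell\cong\mathrm{Sym}^\ell(\mathbb R^m)$. These characters satisfy
$$\sum_\ell\chi_\ell(U)z^\ell=\det(I-zU)^{-1}=\exp\Big(\sum_{j\ge1}\frac{z^j\,\mathrm{tr}\,U^j}j\Big).$$

**Typical pairs.** Suppose $|\mathrm{tr}\,U|\le\gamma m$. For complex $|z|\le1/2$, the generating function has modulus at most $\exp(\gamma m|z|+m|z|^2)$. Let $\eta=\max\{\gamma,\sqrt{\ell/m}\}$. Cauchy's estimate on the circle $|z|=\ell/(2m\eta)\le1/2$ gives
$$|\chi_\ell(U)|\le(2e^{3/4}\eta m/\ell)^\ell\le(5\eta m/\ell)^\ell.$$
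We have $\binom m\ell\ge(m/\ell)^\ell$, and $\eta^L\le\ell/m$ by the choice of $\gamma$. So if $|\mathrm{tr}\,W_t^\top W_t'|\le\gamma m$ for all $t$, then
$$\binom m\ell^{1-L}\prod_t|\chi_\ell(W_t^\top W_t')|\le\big(5^L\eta^Lm/\ell\big)^\ell\le5^{L\ell}.$$
Such pairs contribute at most $\sum_{\ell\ge1}(5^L\theta^{2L+2})^\ell=o(1)$ to the bound on (5).

**Atypical pairs.** By (4), the remaining pairs have $\mu\times\mu$-mass at most $e^{2H}\cdot2Le^{-4H}$. For $\ell\le m$ we always have $|\chi_\ell|\le\dim\mathcal H_\ell\le4^m$. So these pairs contribute at most $2Lm\,4^{mL}e^{-2H}$. This is $o(1)$, because $H\ge c_0m^{4/3}$. ∎

*Proof of Theorem 5.2.* Suppose $I(W;F)+1\le H/10$. Let $\varphi_F$ be the posterior density of $W$ given $F$, relative to the prior. The mean of $\ln\varphi_F(W)$ is $I(W;F)$, and its negative part has mean at most 1. By Markov's inequality,
$$\Pr[\varphi_F(W)>e^H]\le1/10.$$
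Let $\mu_F$ be the posterior restricted to $\{\varphi_F\le e^H\}$.

Let $Q^-$ be $Q$ with $s'$ negated, and let $G(Q)=(F(Q)-F(Q^-))/2\in[-1,1]$. Whenever $f_W(Q)\ge f_0$, correctness gives $\mathbb E[G(Q)\mid W]\ge1/3$. By Claim D.1(1),
$$\mathbb E[G(Q)\Lambda^*]\ge1/3-o(1).$$

On the other hand, $\Lambda^*$ has mean 1 for every $W$, so the event $\varphi_F(W)>e^H$ contributes at most $1/10$ to this expectation. On its complement we replace $\Lambda^*$ by $\Lambda$, using Claim D.1(2). Since $\mathbb E_QG(Q)=0$ for every table,
$$\mathbb E[G(Q)\Lambda^*]\le\frac1{10}+o(1)+\mathbb E_F\,\mathbb E_Q\Big[G(Q)\int(\bar\Lambda-1)\,d\mu_F\Big].$$
The last term is $o(1)$ by Cauchy–Schwarz and Claim D.2. This is a contradiction for large $m$. Hence $I(W;F)>H/10-1\ge cm^{2-2/L}$. ∎

### D.2 Proof of Theorem 5.1

Let $L=\lceil\sqrt{\ln k/\ln\ln k}\,\rceil$, and let $m$ be the largest power of two with $8Lm\log_2k\le k$. For large $k$, these satisfy the assumptions of Theorem 5.2.

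**Writing a query as a circuit.** By the construction of Beneš (1965), every signed permutation matrix is a product of $2\log_2m-1$ signed permutation matrices of a special form. Row $i$ of each factor is one of $\pm e_i^\top,\pm e_{i'}^\top$, where $i'$ depends only on $i$ and on the position of the factor.

We can therefore write
$$f_W(Q)=M_DM_{D-1}\cdots M_1,\qquad D\le2L\log_2m.$$
Here $M_1=s/\sqrt m$ is a unit column and $M_D=\mathbf 1^\top/\sqrt m$ is a fixed unit row. The other factors are orthogonal: they are the $W_t$, the factors of the $P_t$, and $\mathrm{diag}(s')$.

Each row of each $M_j$ belongs to a *menu* of at most four vectors that does not depend on $Q$. For a row of some $W_t$, the menu contains only that row.

**The variables.** Let $\sigma=f_0/(2D)$. Take independent standard Gaussians $z^0\in\mathbb R$ and $z^1,\dots,z^{D-1}\in\mathbb R^m$. The observed variables are
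$$z^0,\qquad y=M_Dz^{D-1}+\sigma e_y,\qquad x_{j,i,c}=z^j_i-\langle c,z^{j-1}\rangle+\sigma e_{j,i,c},$$
for $1\le j<D$, $i\in[m]$ and $c$ in the menu of row $i$ of $M_j$. All the $e$'s are fresh standard Gaussians. There are at most $4Dm\le k$ variables, and their covariance is positive definite.

**The question.** Given $Q$, regress $y$ on $z^0$. For each $(j,i)$, control for the variable $x_{j,i,c}$ whose $c$ is row $i$ of $M_j$. These controls form vectors $x^j=z^j-M_jz^{j-1}+\sigma e^j$. Unrolling this recursion gives
$$y=f_W(Q)\,z^0+\sum_{j=1}^{D-1}M_D\cdots M_{j+1}\,x^j+\zeta,\qquad\zeta=\sigma e_y-\sigma\sum_{j=1}^{D-1}M_D\cdots M_{j+1}\,e^j.$$
Each $M_D\cdots M_{j+1}$ is a unit row, so $\mathrm{Var}\,\zeta=\sigma^2D$. In particular $\sigma_y\le\sigma\sqrt D$.

Let $z^\perp$ be the residual of $z^0$ given the controls, whose variance is $\omega^2$. Then $\beta-f_W(Q)=\mathrm{Cov}(\zeta,z^\perp)/\omega^2$, so
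$$\omega\,|\beta-f_W(Q)|\le\sigma\sqrt D.$$

To bound $\omega$, consider $\xi=z^0+\sum_{j=1}^{D-1}\langle M_j\cdots M_1,z^j\rangle$. It has variance $D$ and is uncorrelated with every $x^j$. Hence $\mathrm{Cov}(\xi,z^\perp)=\mathrm{Cov}(\xi,z^0)=1$, which gives $\omega\ge1/\sqrt D$.

Now suppose $|f_W(Q)|\ge f_0=2\sigma D$. Then $\beta$ has the sign of $f_W(Q)$, and $\omega|\beta|\ge\sigma\sqrt D\ge\sigma_y$. That is, $|\psi|\ge1\ge\alpha$.

**Counting information.** Place $\lfloor d/k\rfloor$ independent copies of this construction side by side, each with its own Haar matrices. Pad to dimension $d$ with independent Gaussians.

Let $F$ be the output of an algorithm with the single-test guarantee. Fix a copy and average over the matrices of the other copies. Then $F$ satisfies the hypothesis of Theorem 5.2, so it carries at least $cm^{2-2/L}$ nats about that copy. The copies are independent, so the information about all of them is at least the sum.

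The data has the form required by Lemma 4.1. The responses are the variables $z_i^j-x_{j,i,c}$ attached to rows of the Haar matrices, and $X$ consists of the $z$'s and the remaining noise. There are at most $d^2$ parameters, and the prior has log-Sobolev constant $C/m$. Therefore
$$c\,\frac dk\,m^{2-2/L}\le\frac{Cn^2\epsilon^2}{m\sigma^2}.$$
Since $m=\Theta(k/(L\ln k))$ and $\sigma=e^{-O(L\ln\ln k)}$, we conclude that
$$n\ge\frac{k\sqrt d}\epsilon\exp\Big(-O\Big(\frac{\ln k}L+L\ln\ln k\Big)\Big).$$
The choice of $L$ gives the theorem. ∎
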